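\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An elementary proof of the Local Ergodic Theorem\\
for planar semi-dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Local Ergodic Theorem says that a sufficient phase point of a
semi-dispersing billiard has a neighborhood lying (mod 0) in a single
ergodic component. Chernov and Sim\'anyi showed that on planar tables
this holds without the Chernov--Sinai Ansatz. Their argument amends
that of Kr\'amli, Sim\'anyi and Sz\'asz, which in turn rests on Pesin
theory for maps with singularities. We give a direct proof from the
derivative of the billiard map and Birkhoff's theorem. It uses no
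invariant manifolds, no regular coverings and no tail bound.
\end{abstract}

\section{Introduction}

This note concerns the step from hyperbolicity to ergodicity, which is
central to work on the Boltzmann--Sinai hypothesis for hard balls and
on semi-dispersing billiards in general. For a smooth uniformly
hyperbolic system the step is Hopf's argument \cite{Ho}: time averages
are constant along stable and unstable manifolds, and these manifolds
link nearby points. In a billiard, singularities cut the manifolds
into arbitrarily short pieces, and one must show that enough links
survive.

Sinai \cite{Si} did so for dispersing tables. Sinai and Chernov
\cite{SC} treated semi-dispersing ones under an extra assumption on
singular trajectories, now called the Ansatz. Their Local Ergodic
Theorem was reworked by Kr\'amli, Sim\'anyi and Sz\'asz \cite{KSS}. It
was extended to symplectic maps by Liverani and Wojtkowski \cite{LW}
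and by Del Magno and Markarian \cite{DM}. All these versions keep the
Ansatz.

Chernov and Sim\'anyi \cite{CS} removed it for planar tables. The
resulting proof has three layers. The theory of Katok and Strelcyn
\cite{KS} supplies invariant manifolds and their absolute continuity.
The regular coverings of \cite{KSS} reduce the theorem to a `tail
bound' on the manifolds that are cut at late times. Finally, \cite{CS}
modifies the proof of that bound in \cite{KSS}.

Here we replace all three layers. The billiard map is monotone in its
usual coordinates, and if it is smooth on an increasing curve, then it
is smooth on the rectangle spanned by that curve. This yields one
finite measure on the singularity curves which controls the cutting in
every rectangle, at all scales and all times. Its finiteness is the
convergence of a geometric series, and the question that the Ansatz
answers never arises. In place of invariant manifolds we use level
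curves of the $n$th reflection angle, for which Hopf's argument is a
change of variables.

Several ideas are borrowed. Gaining a fixed factor at each return to a
neighborhood, and counting the squares along the border of an
invariant set, come from \cite{SC,KSS}; see also \cite{LW}. From
\cite{CS} we take the idea of replacing a singular point by a better
placed one whose orbit is trapped in a strip. Lemma~\ref{rect} is a
version of that idea, and a relative of the continuation property of
singularities \cite[Chapter~4]{CM}. Finite-time stable curves are a
familiar device (see, e.g., \cite{HL}), and Lemmas~\ref{dist}
and~\ref{hopf} are finite-time forms of the arguments of
\cite{AS,Ho}. All the lemmas are proved below.

\section{Statement of the result}

Let $Q$ be a compact connected domain in the plane or the flat
two-torus. Its boundary consists of finitely many compact $C^3$ arcs,
the \emph{walls}, which meet only at their endpoints, the
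\emph{corners}. The table is \emph{semi-dispersing}: each wall is
convex toward $Q$, with curvature $\cK\ge0$. On the torus we add flat
transparent walls, as in \cite{SC,CS}, and draw rays in the universal
cover. The free path $\tau$ is then bounded by a constant
$\tau_{\max}$. We also subdivide the walls so that each turns by less
than $\pi$. Neither operation changes the flow or its ergodic
components, and we keep the new corners away from the point under
study.

The collision space $\cM\subset Q\times S^1$ consists of the outgoing
unit vectors on the walls. Each wall contributes a closed rectangle,
whose coordinates are the arc length $r$ and the angle
$\varphi\in[-\pi/2,\pi/2]$ with the normal. Let $\cM^\circ$ be the
union of the open rectangles. Let $\cS\subset\cM^\circ$ be the
relatively closed set of points whose next collision is grazing or at
a corner. Put
$$
 \xi=\cos\varphi\,dr,\qquad \eta=d\varphi,\qquad
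 \kappa=\cK/\cos\varphi .
$$
We use the following basic facts about the billiard map $T$; see
\cite[Chapter~2]{CM} and \cite[Section~2]{CS}.

\medskip
(a) $T$ maps $\cM^\circ\setminus\cS$ diffeomorphically onto an open
subset of $\cM^\circ$ and preserves $d\nu=\cos\varphi\,dr\,d\varphi$.
In the components $(\xi,\eta)$, formula (2.26) of \cite{CM} reads
\begin{equation}\label{DT}
 D_xT=\pm\,Y_{\kappa(Tx)}X_{\tau(x)}Y_{\kappa(x)},\qquad
 X_\tau=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\quad
 Y_\kappa=\begin{pmatrix}1&0\\\kappa&1\end{pmatrix}.
\end{equation}

(b) A family of rays that focuses at distance $t$ has
$\eta/\xi=-\kappa-1/t$. The set $\cS$ is a finite union of $C^1$ arcs,
each made of rays aimed at a corner or tangent to a wall. Along them
$\eta/\xi=-\kappa-1/\tau$.

\medskip
(c) Time reversal conjugates $T$ to $T^{-1}$ and changes the sign of
$\eta/\xi$.

\medskip
We say that $T^n$ is \emph{smooth} at $x$ if $x,\dots,T^{n-1}x$ lie in
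$\cM^\circ\setminus\cS$, and likewise for $T^{-n}$. For $n\ge0$, let
$\cS_n$ be the set of $x$ such that $T^n$ is smooth at $x$ and
$T^nx\in\cS$. Almost every point is \emph{nonsingular}, meaning that
all iterates are smooth there.

The \emph{branches} of the trajectory of $x_0\in\cM$ are the termwise
limits of the collision sequences of nonsingular points $x\to x_0$.
The point $x_0$ is \emph{sufficient} if every branch contains a
collision with $\cK>0$. Thus a grazing collision does not count on a
branch that passes it by. This makes sufficiency an open condition, as
it has to be in \cite{CS} too. By a diagonal argument, a sufficient
point has a neighborhood $U_0$ and constants $N\ge1$, $c>0$ such that
\begin{equation}\label{suff}
 \max_{|n|\le N}\cK(T^nx)\ge c
 \qquad\text{for all nonsingular }x\in U_0 .
\end{equation}

The Ansatz asks that almost every point of $\cS$, with respect to arc
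length, have a collision with $\cK>0$ in its past. We do not assume
it.

\begin{theorem}\label{main}
Every sufficient point $x_0\in\cM$ has an open neighborhood contained
(mod 0) in a single ergodic component of $T$.
\end{theorem}

Theorem~1 of \cite{CS} is the case in which the trajectory of $x_0$
has at most one singularity. Our proof does not need that restriction.
Like \cite{CS}, it says nothing about the measure of the set of
insufficient points.

\section{Proof of the result}

A curve in $\cM^\circ$ is \emph{increasing} if $r$ and $\varphi$ are
nondecreasing along it, and \emph{decreasing} if $r$ and $-\varphi$
are. Horizontal and vertical segments are of both kinds. We measure
length by $|\gamma|=\int_\gamma(|\xi|+|\eta|)$. By (\ref{DT}), wherever
$T$ is smooth it takes increasing curves to increasing curves and does
not shorten them. The map $T^{-1}$ does the same for decreasing
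curves. Rectangles are closed, with sides parallel to the axes, and
$[\gamma]$ denotes the smallest rectangle containing $\gamma$.

\begin{lemma}\label{rect}
If $T$ is smooth on a compact increasing curve $\gamma$, then $T$ is
smooth on $[\gamma]$ and $T[\gamma]\subset[T\gamma]$. The same holds
for $T^{-1}$ and decreasing curves.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the wall under $\gamma$. Regard phase points as
infinite rays, ignoring obstacles. Since $\Gamma$ is convex and turns
by less than $\pi$, no ray returns to $\Gamma$, and the part of
$\Gamma$ facing a given point $P\notin\Gamma$ is an interval. By (b),
the rays through $P$ therefore form one strictly decreasing curve with
ends on the boundary of $\cM^\circ$. If this curve meets $[\gamma]$,
it meets $\gamma$ exactly once. Hence the rays of $\gamma$ are
disjoint outside $\Gamma$, and they cover the ray of every
$w\in[\gamma]$.

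Cut each ray of $\gamma$ at its next collision. Let $Z_1$ be the union
of the closed initial segments, and $Z_2$ the union of the remaining
closed half-lines. Both sets are closed, and $Z_1\cap Z_2$ is an arc
of one wall $\Gamma'$ containing no corner. The ray of $w$ starts in
$Z_1\setminus Z_2$ and must leave the bounded set $Z_1$. So it first
meets $Z_2$ on that arc, and it hits no wall earlier.

This collision is not grazing. Indeed, after prolonging $\gamma$
slightly we may assume that $w$ is interior to $[\gamma]$. If its ray
were tangent to $\Gamma'$, then $\Gamma'$ would lie on one side of it.
A slight turn to the other side would give a ray of $[\gamma]$ that
misses $\Gamma'$, which we have just excluded. Thus $w\notin\cS$.

Finally, $w$ lies on an increasing curve in $[\gamma]$ with the same
ends as $\gamma$. The image of that curve is increasing, so
$Tw\in[T\gamma]$.
\end{proof}

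Until the last step of the proof we assume that $x_0\in\cM^\circ$ and
that (\ref{suff}) holds in the one-sided form
\begin{equation}\label{one}
 \max_{0\le n\le N}\cK(T^nx)\ge c .
\end{equation}
Shrinking the open set $U_0$ and the constant $c$, we may assume that
$\cos\varphi$ and the free paths in both time directions are at least
$c$ on $U_0$. By continuity, (\ref{one}) holds at every $x\in U_0$
where $T^N$ is smooth. Fix a square $U$ centered at $x_0$, so small
that every curve of length at most $2\diam U$ that meets $U$ lies in
$U_0$. Let
$$
 m_n(w)=\#\{0\le i\le n\colon T^{-i}w\in U\}.
$$

\begin{lemma}\label{contr}
There are $C>0$ and $0<\theta<1$ with the following property. If
$T^{-n}$ is smooth on a decreasing curve $J$ and maps it into a
rectangle $R\subset U$, then $|J|\le C\theta^{m_n(w)}\diam R$ for
every $w\in J$.
\end{lemma}

\begin{proof}
Let $T^{\pm N}$ be smooth at $x\in U_0$. Up to sign, the derivative of
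$T^{2N}$ at $T^{-N}x$ is a product of matrices $X_\tau$ and
$Y_\kappa$, among them one with $\tau\ge c$ and one with
$\kappa\ge c$. It thus dominates
$\bigl(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\bigr)$ entrywise
and has determinant one. So it expands increasing vectors by at least
$1+c$, and its inverse does the same for decreasing vectors.

The lengths $|T^{-i}J|$ are nondecreasing in $i\le n$, and at most
$2\diam R$. Hence $T^{-i}J\subset U_0$ whenever $T^{-i}w\in U$. Among
these times $i$ we can select at least $m_n(w)/(2N)-1$ that lie in
$[N,n-N]$ and are at least $2N$ apart. Each contributes a factor
$1+c$. Take $\theta=(1+c)^{-1/(2N)}$ and $C=2(1+c)$.
\end{proof}

Let $R\subset U$ be a rectangle. An interior point $x$ of $R$ is
\emph{blocked at time} $n\ge0$ if it is joined to a point of $\cS_n$
by a compact curve $\gamma\subset R$ such that $T^n$ is smooth on
$\gamma$ and $T^n\gamma$ is decreasing. The curve may be a single
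point. If $x$ is never blocked, we call it \emph{$s$-free in} $R$. The
next lemma takes the place of the tail bound.

\begin{lemma}\label{meas}
There is a finite nonatomic measure $\sigma^s$ on $U$, carried by
$\bigcup_n\cS_n$, such that for every rectangle $R\subset U$ all
points of $R$ outside a set of $\nu$-measure at most
$\sigma^s(R)\diam R$ are $s$-free in $R$.
\end{lemma}

\begin{proof}
Let $x$ be blocked at time $n$ by $\gamma$. The rectangle
$[T^n\gamma]$ has $T^nx$ as one vertex, and the opposite vertex lies
in $\cS$. The two sides through $T^nx$ together form an
\emph{increasing} curve that spans the same rectangle. By
Lemma~\ref{rect}, this curve cannot avoid $\cS$. So a horizontal or
vertical segment $J\subset[T^n\gamma]$ joins $T^nx$ to some
$w\in\cS$.

Now apply Lemma~\ref{rect} to the \emph{decreasing} curves
$T^n\gamma,\dots,T\gamma$. It shows that $T^{-n}$ is smooth on
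$[T^n\gamma]$ and maps it into $[\gamma]\subset R$. Hence $w\in T^nR$,
where images under $T^n$ are taken on the set where $T^n$ is smooth.
Lemma~\ref{contr} gives $|J|\le C\theta^{m_n(w)}\diam R$.

On a horizontal segment $\int\cos\varphi\,|dr|=|J|$, and on a vertical
one $\int\cos\varphi\,|d\varphi|\le|J|$. By Fubini's theorem and the
invariance of $\nu$, the points blocked at time $n$ thus lie in a set
of measure at most $\sigma_n(R)\diam R$, where
$$
 \sigma_n(E)=2C\int_{\cS\cap T^nE}\theta^{m_n(w)}\,(|dr|+|d\varphi|),
 \qquad E\subset U .
$$
Put $\sigma^s=\sum_n\sigma_n$. For a fixed $w$, the values of $m_n(w)$
at the successive times $n$ with $w\in T^nU$ are $1,2,3,\dots$.
Therefore
\[
 \sigma^s(U)\le\frac{2C\theta}{1-\theta}
 \int_{\cS}(|dr|+|d\varphi|)<\infty .\qedhere
\]
\end{proof}

A singular point whose past never visits $U$ contributes nothing to
$\sigma^s$. This is why no Ansatz is needed.

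Where $T^n$ is smooth, put
$\lambda_n=|\partial(\varphi\circ T^n)/\partial\varphi|$. By
(\ref{DT}) we have $\lambda_n\ge1$, so the level curves of
$\varphi\circ T^n$ are smooth graphs over $r$. Their $n$th images are
horizontal, so they and their first $n$ images are decreasing. Suppose
that $x$ is $s$-free in $R$. Then the level curve through $x$ cannot
end in $R$ at a point of $\cS_j$ with $j<n$. It therefore reaches
$\partial R$ in both directions. Denote this compact arc by
$\gamma_n^s(x)$.

\begin{lemma}\label{dist}
For almost every $x$ that is $s$-free in $R$ there are $D,\chi>0$ such
that, for all $0\le j\le n$,
$$
 |T^j\gamma_n^s(x)|\le De^{-\chi j}
 \qquad\text{and}\qquad
 \lambda_n\le D\lambda_n(x)\ \text{ on }\gamma_n^s(x).
$$
\end{lemma}

\begin{proof}
Write $\gamma_n=\gamma_n^s(x)$. The symbol $\lesssim$ hides constants
that may depend on $x$, but not on $j$ or $n$. By Birkhoff's theorem,
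almost every $x\in U$ returns to $U$ with positive frequency. The
first estimate then follows from Lemma~\ref{contr}.

We claim that
\begin{equation}\label{cos}
 1/\cos\varphi\lesssim j+1\qquad\text{on }T^j\gamma_n .
\end{equation}
Since $\nu\{\cos\varphi<2/j\}=O(j^{-2})$, the Borel--Cantelli lemma
gives $\cos\varphi(T^jx)\ge2/j$ for almost every $x$ and all large
$j$. The curve $T^j\gamma_n$ is exponentially short, so (\ref{cos})
holds for large $j$. For each of the remaining $j$ we use compactness.
Any subsequence of the monotone curves $\gamma_n$ has a further
subsequence converging to a curve $\gamma\subset R$ through $x$.
Suppose that $\gamma$ meets some $\cS_i$, and take the least such $i$.
Then $T^i$ is smooth on $\gamma$ and $T^i\gamma$ is a limit of
decreasing curves, so $x$ is blocked, a contradiction. Hence $T^j$ is
smooth on $\gamma$, and $\cos\varphi$ is bounded below on
$T^j\gamma_n$ along the subsequence. This proves (\ref{cos}).

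Let a subscript $j$ on $r,\tau,\kappa$ denote composition with $T^j$.
Then $\lambda_n$ is the second component of
$$
 Y_{\kappa_n}X_{\tau_{n-1}}Y_{2\kappa_{n-1}}\cdots
 X_{\tau_1}Y_{2\kappa_1}X_{\tau_0}\binom01 .
$$
On $\gamma_n$, the vector $(\xi,\eta)$ obtained just after the factor
$X_{\tau_j}$ satisfies
$$
 \eta/\xi\le1/\tau_0+2(\kappa_1+\dots+\kappa_j)\lesssim(j+1)^2,
 \qquad \xi/\eta\le(j+1)\tau_{\max}.
$$
Varying $\tau_j$ changes its first component by the fraction
$(\eta/\xi)\,d\tau_j$. Varying $\kappa_{j+1}$ changes the second
component of the next vector by a fraction of at most
$2(\xi/\eta)|d\kappa_{j+1}|$. The remaining factors have nonnegative
entries, so they do not amplify relative changes. Thus
$$
 |d\log\lambda_n|\lesssim\sum_{j<n}
 \bigl((j+1)^2|d\tau_j|+(j+1)|d\kappa_{j+1}|\bigr).
$$
Here $|d\tau_j|\le|dr_j|+|dr_{j+1}|$. Since $\cK$ is $C^1$,
(\ref{cos}) gives
$$
 \int_{\gamma_n}|dr_j|\lesssim(j+1)|T^j\gamma_n|,\qquad
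 \int_{\gamma_n}|d\kappa_j|\lesssim(j+1)^2|T^j\gamma_n| .
$$
So the variation of $\log\lambda_n$ on $\gamma_n$ is
$\lesssim\sum_{j\ge0}(j+1)^3e^{-\chi j}<\infty$.
\end{proof}

So far we have used only the two-sided condition (\ref{suff}).
Reversing time therefore gives \emph{$u$-free} points, a measure
$\sigma^u$, functions $\lambda_{-n}$ and increasing curves
$\gamma_n^u(x)$, with the same properties.

Condition (\ref{one}) provides transversality. An \emph{$s$-arc} is a
smooth arc in $U$ that is either a level curve of $\varphi\circ T^n$
with $n>N$ or a piece of some $\cS_n$. Define \emph{$u$-arcs} by
reversing time. Let $b=|\eta/\xi|$ for the tangent to an $s$-arc and
for its images. By (\ref{DT}) and (b),
\begin{equation}\label{rec}
 b(x)=\kappa(x)+\Bigl(\tau(x)+\frac1{\kappa(Tx)+b(Tx)}\Bigr)^{-1},
 \qquad b=\kappa+\frac1\tau\ \text{ on }\cS .
\end{equation}
Hence $\kappa\le b\le\kappa+1/\tau$ and
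$1/b(x)\le\tau_{\max}+1/b(Tx)$. In particular, $s$-arcs have bounded
slopes, and so do $u$-arcs. By (\ref{one}), an orbit starting in $U$
reaches within $N$ steps either $\cS$ or a point with $\kappa\ge c$.
So on $s$-arcs we also have $1/b\le(N+1)\tau_{\max}+1/c$. After
rescaling the coordinate $r$ on $U$, we obtain
\begin{equation}\label{cone}
 -1\le\frac{d\varphi}{dr}\le-\alpha\ \text{ on $s$-arcs},\qquad
 \beta\le\frac{d\varphi}{dr}\le1\ \text{ on $u$-arcs},
\end{equation}
with $\alpha,\beta\ge0$ and $0<\alpha+\beta\le1$. (In fact $\beta=0$;
we keep it for symmetry.) From now on areas and diameters refer to
these coordinates. We multiply $\sigma^s$ and $\sigma^u$ by a constant
so that Lemma~\ref{meas} holds with area in place of $\nu$.

Let $g$ be continuous with compact support in $\cM^\circ$. The
averages $g_n^\pm=\frac1n\sum_{j=0}^{n-1}g\circ T^{\pm j}$ converge,
almost everywhere and in $L^1(\nu)$, to a common limit $\bar g$.

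\begin{lemma}\label{hopf}
Let $E^s$ consist of points $s$-free in one rectangle, and $E^u$ of
points $u$-free in another. Suppose that both sets have positive area
and that $\gamma_n^u(x)$ meets $\gamma_n^s(y)$ for all $x\in E^u$,
$y\in E^s$ and $n>N$. Then $\bar g$ is almost everywhere constant on
$E^u\cup E^s$.
\end{lemma}

\begin{proof}
It suffices to show that $\bar g(x)=\bar g(y)$ for almost every pair
$(x,y)$. By exhaustion we may assume that Lemma~\ref{dist} holds on
both sets with the same $D$ and $\chi$. By (\ref{cone}), the two
curves cross transversally at a single point $p=p_n(x,y)$.

Fix $r(x)$ and $r(y)$. The map $(\varphi(x),\varphi(y))\mapsto p$ is
injective, because $p$ determines both level curves. Differentiating
the equations $\varphi(T^np)=\varphi(T^ny)$ and
$\varphi(T^{-n}p)=\varphi(T^{-n}x)$ gives
$$
 d\varphi(x)\,d\varphi(y)=
 \frac{\lambda_{-n}(p)\,\lambda_n(p)}{\lambda_{-n}(x)\,\lambda_n(y)}
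 \,\Delta\,dp\le2D^2\,dp ,
$$
where $dp$ is area and $\Delta\le2$ is the difference of the two
slopes at $p$. Integrating over $r(x)$ and $r(y)$, we get
$$
 \iint_{E^u\times E^s}|g_n^+-g_n^-|(p_n)\,dx\,dy
 \le2D^2(\diam U)^2\int_U|g_n^+-g_n^-|\,dp\longrightarrow0 .
$$
On the other hand, the first estimate of Lemma~\ref{dist} and the
uniform continuity of $g$ give $g_n^+(p_n)-g_n^+(y)\to0$ and
$g_n^-(p_n)-g_n^-(x)\to0$. So the integrand on the left tends to
$|\bar g(y)-\bar g(x)|$ almost everywhere.
\end{proof}

We now prove Theorem~\ref{main} in four steps.

\medskip
1. \emph{Balanced squares.} The functions $\bar g$ are dense among the
invariant functions in $L^2(\nu)$. So $U$ lies in one ergodic
component if each of them is almost everywhere constant on $U$.
Suppose instead that, for some $g$ and $t$, both
$A=U\cap\{\bar g>t\}$ and $U\setminus A$ have positive area. Call a
square of side $2\delta$ \emph{balanced} if exactly half of its area
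is in $A$.

Take density points $z$ of $A$ and $z'$ of $U\setminus A$, both
interior to $U$. For a set of small vectors $h$ of positive area,
$z+h$ and $z'+h$ are again density points of these two sets. Hence,
for all small $\delta$ and a set of $h$ whose area is bounded below,
the square centered at $z+h$ is more than half in $A$ and the one
centered at $z'+h$ is less than half in $A$. By continuity, each of
these parallel segments $[z+h,z'+h]$ contains the center of a balanced
square.

Put $a=4/(\alpha+\beta)\ge4$ and $L=2a^2$. For a square $B$ of side
$2\delta$, let $\hat B$ be the concentric square of side $4L\delta$.
Selecting segments at least $6L\delta$ apart, we find $c_1>0$ such
that, for every small $\delta$, there are at least $c_1/\delta$
balanced squares $B$ whose enlargements $\hat B$ are disjoint and lie
in $U$.

\medskip
2. \emph{Separating the singularity curves.} The measure $\sigma^s$ is
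carried by countably many $s$-arcs, and $\sigma^u$ by countably many
$u$-arcs. Arcs of different types meet at most once, and the measures
have no atoms. So $\sigma^u$ vanishes on $s$-arcs and $\sigma^s$
vanishes on $u$-arcs. Let $\sigma=\sigma^s+\sigma^u$. By inner
regularity there are finitely many disjoint compact sets $H_i$, each
contained in a single $s$-arc or $u$-arc, whose union $H$ satisfies
$\sigma(U\setminus H)<c_1/(6L)$.

Take $\delta$ so small that no $\hat B$ meets two of the $H_i$. By
step~1, some balanced square $B$ satisfies
\begin{equation}\label{small}
 \sigma(\hat B\setminus H)<\delta/(6L).
\end{equation}
Lemmas~\ref{meas} and~\ref{hopf} and the bounds (\ref{cone}) are
symmetric in $s$ and $u$. We may therefore assume that $H\cap\hat B$
is contained in one $s$-arc.

\medskip
3. \emph{The contradiction.} Put the origin at the center of $B$ and
take $\delta$ as the unit of length, so that $B=[-1,1]^2$ and
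$\hat B=[-2L,2L]^2$. Since $\sigma^u(H\cap\hat B)=0$,
Lemma~\ref{meas} and (\ref{small}) give a set $E^u\subset B$ of area
greater than $3$ whose points are $u$-free in $\hat B$. As $B$ is
balanced, $E^u$ meets both $A$ and its complement in positive area.
For $x\in E^u$ and $n>N$, the curve $\gamma_n^u(x)$ extends over
$1\le r\le L$ by (\ref{cone}), and there it lies in the wedge
\begin{equation}\label{wedge}
 \beta r-2\le\varphi\le r+2 .
\end{equation}

Let $R=[a,L]\times[\beta a-3,L]$. From a point of $-R$ to a point of
$R$, the function $\varphi+\alpha r$ increases by at least
$2(\alpha+\beta)a-6=2$. Along an $s$-arc it is nonincreasing in $r$.
So $H$ misses one of the rectangles $R$ and $-R$. After a half-turn of
the coordinates if necessary, it misses $R$. By Lemma~\ref{meas} and
(\ref{small}), the square $[a,a+2]\times[a+5,a+7]\subset R$ contains a
set $E^s$ of positive area whose points are $s$-free in $R$.

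Every $y\in E^s$ lies above the wedge (\ref{wedge}). Follow
$\gamma_n^s(y)$ to the right. If it ends on the bottom side of $R$, it
ends below the wedge. If it ends on the right side, it does so at a
height of at most
$$
 a+7-\alpha(L-a-2)<\beta L-2 ,
$$
because $(\alpha+\beta)L=8a>2a+11$. This too is below the wedge. Hence
$\gamma_n^s(y)$ meets $\gamma_n^u(x)$ for every $x\in E^u$. By
Lemma~\ref{hopf}, $\bar g$ is almost everywhere constant on $E^u$, a
contradiction. This proves the theorem at points of $\cM^\circ$ near
which (\ref{one}) or its time reversal holds.

\medskip
4. \emph{The general case.} Let $x_0\in\cM$ be any sufficient point.
Choose $U_0$ as in (\ref{suff}), meeting only those rectangles of
$\cM$ that contain $x_0$, and meeting the interior of each in a convex
set $V$.

Suppose that $T^{-N}$ is smooth at $x\in V$. If $\cK(T^{-n}x)>0$ for
some $0\le n\le N$, then the time reversal of (\ref{one}) holds near
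$x$, possibly with a smaller $c$. Otherwise these curvatures stay
below $c$ near $x$, and (\ref{suff}) gives (\ref{one}) there. Either
way a neighborhood of $x$ lies in one ergodic component. The same is
true if $T^N$ is smooth at $x$. By (\ref{rec}), the future and past
singularities consist of countably many strictly decreasing and
strictly increasing arcs, respectively. So only countably many points
of $V$ are left over. Their complement in $V$ is connected, and hence
$V$ lies (mod 0) in one ergodic component.

This finishes the proof unless $x_0=(q,v)$ lies over a corner and
belongs to two rectangles, giving two sets $V_1$ and $V_2$. If the
corner is a cusp, then $v$ is tangent to both walls. Nearly tangent
rays starting close enough to $q$ cross from one wall to the other, so
$TV_1$ overlaps $V_2$. Otherwise, choose $v'$ close to $v$ and
strictly outgoing for both walls, such that the ray $(q,v')$ has its
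next collision at a point $x_1\in\cM^\circ$. A small neighborhood of
$x_1$ is covered (mod 0) by $TV_1$ and $TV_2$, and it meets both in
positive measure. It satisfies (\ref{suff}) with $N+1$ in place of
$N$, so it lies in one ergodic component. In both cases $V_1$ and
$V_2$ belong to the same component. \qed

\end{document}
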